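\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{subsection}

\newtheorem*{theorem}{Theorem}
\newtheorem*{theoremp}{Theorem$'$}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CO}{\mathcal O}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Be}{\mathrm{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

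\begin{document}

\title{The $\varepsilon$-Periods of Curves via the Affine Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\subsection{}
Let $M$ be a holonomic $\CD$-module on a compact complex curve $X$, smooth off a finite set $T$, and let $\rho$ be the period isomorphism from its de Rham cohomology to its Betti cohomology. Deligne \cite{D2} proposed that, once a non-zero meromorphic $1$-form $\nu$ is chosen, $\det\rho$ should break into contributions of the points of $T\cup\dv(\nu)$. The source and the target of $\det\rho$ do break up in this way. There are lines $\CE_\dR(M)_{(x,\nu)}$ and $\CE_\Be(M)_{(x,\nu)}$, which depend only on the germs of $M$ and $\nu$ at $x$, and isomorphisms
\[
\eta_?:\ \bigotimes_{x}\CE_?(M)_{(x,\nu)}\iso\det H^\cdot_?(X,M),\qquad ?=\dR,\ \Be .
\]
One wants isomorphisms $\rho^\varepsilon_{(x,\nu)}:\CE_\dR(M)_{(x,\nu)}\to\CE_\Be(M)_{(x,\nu)}$, also local, such that
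\begin{equation}\label{period}
\det\rho\circ\eta_\dR=\eta_\Be\circ\bigotimes_x\rho^\varepsilon_{(x,\nu)} .
\end{equation}

Beilinson \cite{B2} found them by showing that the formal properties shared by $\CE_\dR$ and $\CE_\Be$ leave almost no freedom. He calls a rule $M\mapsto\CE(M)$ a \emph{weak theory of $\varepsilon$-factors} if it carries four constraints, which concern families, filtrations, finite maps, and global cohomology (see \ref{axioms}). A \emph{theory} is a weak theory that satisfies a fifth condition, on nodal degenerations of $X$. His main theorem, \cite{B2} 5.4, says that all theories are isomorphic, and that the automorphism group of a theory is freely generated by the monodromy $\mu$ along the loop $z\nu$, $|z|=1$.

\subsection{}\label{main}
We give a short proof of this theorem. The fifth condition plays no part in it, so the result is stronger:

\begin{theorem}
Any two weak theories of $\varepsilon$-factors are isomorphic. The automorphism group of a weak theory is infinite cyclic with generator $\mu$.
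\end{theorem}

\begin{corollary}
Isomorphisms of weak theories $\rho^\varepsilon:\CE_\dR\iso\CE_\Be$ exist, and they form a torsor under $\mu^\Z\simeq\Z$. Each of them satisfies \eqref{period}.
\end{corollary}

Here \eqref{period} is just the compatibility of $\rho^\varepsilon$ with the fourth constraint. Suppose that $X,M,\nu$ are defined over $k\subset\C$ and the Betti realization of $M$ over $k'\subset\C$. Written in rational bases, \eqref{period} is then Deligne's product formula for the class of $\det\rho$ in $\C^\times/k^\times k'^\times$.

\subsection{}
\emph{Remarks.} (i) Theories form a full subgroupoid of the groupoid of weak theories, so the above theorem contains that of \cite{B2}, and the torsor of $\varepsilon$-periods is the same. The genus of $X$ and the singularities of $M$ are arbitrary.

(ii) The proof of the theorem uses the definitions of \cite{B2} and none of its results. The corollary refers to the objects $\CE_\dR$ and $\CE_\Be$. We do not repeat their construction as weak theories, for which see \cite{D2}, \cite{BBE}, \cite{B1}, and \cite{B2} \S2, \S4. That they satisfy the fifth condition is a separate result, \cite{B2} 2.13, 5.2, which we neither use nor reprove. By the theorem, that condition holds for every weak theory as soon as it holds for one.

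\subsection{}
The proof in \cite{B2} begins with a classification of factorization lines. It uses nodal degenerations to remove irregular singularities and to cut surfaces. It then moves to high genus, where it applies the theorems of Goldman \cite{G} and Pickrell--Xia \cite{PX1}, \cite{PX2} on ergodicity of the mapping class group action.

We work instead on the affine line with the form $dt$. The ratio of two weak theories attaches a line $\CG(V)$ to each local system $V$ on a circle. To a $\CD$-module $M$ it attaches an isomorphism $\beta_M$ from the product of these lines at the singular points to the line at infinity. The key step is that $\beta_M$ does not change if $M$ is reglued along a circle by an involution. The reason is simple. After two auxiliary singular points are inserted, the monodromy along the circle can be deformed until the involution is a power of it, and then the regluing is achieved by turning the inner disc. It follows that $\beta_M$ can be computed by contracting any disc to a point. This disposes of irregular singularities and makes the lines $\CG(V)$ a central extension of $\GL_n(\C)$. A splitting of that extension gives the required isomorphism, and direct images carry it to all curves.

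Several ideas are borrowed. From \cite{B2} \S5 come the passage to the ratio of two theories, the central extension in rank one, the testing of direct images on self-maps of $\PP^1$, and the extension of a germ to $\PP^1$. The last is analogous to the Gabber--Katz extension \cite{K}, on which Guignard \cite{Gu} bases $\ell$-adic $\varepsilon$-factors. The proposition in \ref{basic} is an easy analytic case of \cite{B2} 1.6. That powers of a Dehn twist approximate other regluings is Goldman's idea, see \cite{GX}; we need only its most elementary form. Reduction of a product formula to $\PP^1$ by a finite map is as in \cite{L}.

\subsection{}
In \S1 we show that a trivialization of a factorization line can be built from two kinds of vectors. The axioms are recalled in \S2. The affine line is treated in \S3, and \S4 completes the proof.

For the numerical product formula there is also the unpublished approach of Bloch, Deligne, and Esnault \cite{BDE} by Fourier transform; for regular singularities see \cite{A}, \cite{LS}, \cite{ST}. Formulas for $\rho^\varepsilon$ in terms of the $\Gamma$-function are in \cite{B2} \S6.

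\section{Basic vectors}

\subsection{}\label{fact}
Everything is complex-analytic. A curve is a Riemann surface, a line is a $\Z$-graded super line over $\C$, and parameter spaces are reduced. Let $T$ be a finite subset of a curve $X$. A \emph{family of forms} on an open $U\subset X$ is a meromorphic $1$-form $\nu_s$ depending holomorphically on $s\in S$, whose divisor is a relative Cartier divisor with support finite over $S$. Zeros and poles are allowed to collide.

A \emph{factorization line} $\CF$ on $(X,T)$ consists of:
\begin{itemize}
\item[(a)] a line $\CF_{(x,\nu)}$ for each $x\in X$ and each non-zero germ $\nu$ of a meromorphic form at $x$; this line is $\C$ if $x\notin T$ and $\nu$ is invertible at $x$;
\item[(b)] for each family of forms, the structure of a local system over $S$ on the lines $\CF_{(U,\nu_s)}:=\bigotimes_{x\in U}\CF_{(x,\nu_s)}$.
\end{itemize}
The local systems are compatible with base change, with disjoint unions of $U$'s, and with shrinking $U$ around $(T\cap U)\cup\dv(\nu_s)$. An isomorphism is a collection of isomorphisms of the lines (a) that respects these data. In particular, a \emph{trivialization} is a collection of non-zero vectors $e_{(x,\nu)}\in\CF_{(x,\nu)}$ of degree $0$, equal to $1$ in the trivial case of (a), such that
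\[
e(\nu_s):=\bigotimes_{x\in U}e_{(x,\nu_s)}
\]
is horizontal for every family. The monodromy of $z\mapsto\CF_{(x,z\nu)}$ around $z=0$ defines an automorphism $\mu$ of $\CF$.

Now let $X\to Q$ be a smooth family of curves, with $T\subset X$ finite and \'etale over $Q$. For a factorization line \emph{over $Q$}, the spaces $S$ map to $Q$, and the lines in (b) form a holomorphic line bundle with a flat connection along the fibers of $S\to Q$. It is \emph{flat} if these are extended to absolute flat connections. Thus, for a family with base $S\times Y$, where $Y$ is an auxiliary manifold, transport along a path in $Y$ is a holomorphic isomorphism of line bundles on $S$, and is horizontal in the flat case.\footnote{In \cite{B2} 1.1--1.5, 1.14, 1.15 these data are described as crystals on a space of divisors equipped with leading terms of forms. Locally, every point of that space comes from a family of forms, and every family of forms is induced from one whose base is smooth over $Q$. Two germs with the same leading term are joined by a segment. So the isomorphisms of \cite{B2} are the ones described here, and horizontality can be tested on smooth bases.}

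\subsection{}\label{basic}
Call a pair $(x,\nu)$ \emph{basic of the first kind} if $\nu$ is invertible at $x$, and \emph{basic of the second kind} if $x\notin T$ and $\nu$ has a simple zero at $x$.

\begin{proposition}
Suppose that for each basic pair we are given a non-zero vector $e_{(x,\nu)}\in\CF_{(x,\nu)}$ of degree $0$, equal to $1$ for pairs of the first kind with $x\notin T$. Assume that these vectors are horizontal when an invertible form varies at a point of $T$, and when a pair of the second kind varies. Then they extend uniquely to a trivialization of $\CF$.

For a factorization line over $Q$, if the given vectors are holomorphic in families, then so is the trivialization. In the flat case the same is true of horizontality.
\end{proposition}

\begin{proof}
The assertion is local, so let $U$ be a disc with coordinate $t$ and $T\subset\{0\}$.

(a) Let $\nu$ be a germ of order $d$ at $x$. Consider the family $\nu_y=(t-y)\nu$ with $y$ near $x$. The corresponding line is $\CF_{(x,(t-x)\nu)}$ for $y=x$, and is
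\begin{equation}\label{addzero}
\CF_{(x,\nu_y)}\otimes\CF_{(y,\nu_y)}\qquad\text{for }y\ne x .
\end{equation}
The second factor of \eqref{addzero} is horizontally trivialized by the given vectors. The value of $\mu$ at $(x,\nu)$ depends only on $x$ and $d$, so the family $z\nu_y$ shows that it is the same for $d$ and $d+1$. It is $1$ for $d=0$, hence always.

Germs of order $d$ retract onto their leading terms, which form a copy of $\C^\times$. As $\mu=1$, parallel transport identifies the lines $\CF_{(x,\nu)}$ with $\ord_x\nu=d$ with a single line $\CF_{x,d}$. Now \eqref{addzero} is the constant local system with fiber $\CF_{x,d}$, and specialization to $y=x$ gives
\[
\sigma:\CF_{x,d}\iso\CF_{x,d+1}.
\]
This map is independent of $\nu$ and $t$, since any two choices are joined by a family. Any trivialization extending the given vectors satisfies $e_{x,d+1}=\sigma(e_{x,d})$, which proves uniqueness. We define $e_{x,d}$ for all $d\in\Z$ by this rule, starting from the given $e_{x,0}$. For $x\notin T$ the family $(t-y)dt$ shows that $e_{x,1}$ is the given vector.

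(b) Call a family $\nu_s$ \emph{good} if $e(\nu_s)$ is horizontal (or holomorphic, according to the assertion being proved). This is a local condition on $S$, and two operations preserve it in both directions.

The first is multiplication by a family of invertible functions $u_s$ on a disc, or on a disjoint union of discs. Indeed, locally $u_s=\exp h_s$, and by (a) the section $e(\exp(\lambda h_s)\nu_s)$ is horizontal in $\lambda\in\C$ for each $s$.

The second is multiplication by $t-y(s)$, where $y:S\to U$ is holomorphic. For each $s$, the section $e((t-y)\nu_s)$ is horizontal in $y\in U$. This is the definition of $\sigma$ near $T\cup\dv(\nu_s)$, and the hypothesis elsewhere. So we may replace $y(s)$ by a constant $y_0$ that stays away from $T\cup\dv(\nu_s)$. The effect on $e(\nu_s)$ is then to add a basic vector at $y_0$, and to perform the first operation on small discs around $T\cup\dv(\nu_s)$.

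By Weierstrass preparation, any family is locally $u_sf_sg_s^{-1}dt$, where $u_s$ is invertible and $f_s,g_s$ are monic polynomials, of degrees $a,b$, with roots in $U$. We may drop $u_s$. The family is then induced from the universal one over $Q\times\Sym^aU\times\Sym^bU$. Goodness of the latter can be checked on $Q\times U^a\times U^b$, because symmetric functions descend. There the linear factors of $f$ and $g$ can be removed one by one. We are left with $dt$, which is good by hypothesis.
\end{proof}

\section{Weak theories}

\subsection{}\label{axioms}
We recall the definition from \cite{B2} 5.1. A \emph{weak theory of $\varepsilon$-factors} $\CE$ assigns a factorization line $\CE(M)$ on $(X,T)$ to each holonomic $\CD_X$-module $M$ that is smooth off $T$. The assignment is functorial for isomorphisms of triples $(X,T,M)$, commutes with restriction to open subsets, and carries the following constraints.

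(i) For a nice family $M$ on $X/Q$, the $\CE(M_q)$ form a factorization line over $Q$. It is flat if the family is isomonodromic.

Here \emph{nice} means that $M$ is a $Q$-flat coherent $\CD_{X/Q}$-module which is a vector bundle off $T$, and that $\nabla:M/L\to(\omega\otimes M)/L_\omega$ has $\CO_Q$-coherent kernel and cokernel. In this condition $L,L_\omega$ are lattices with $\nabla L\subset L_\omega$, a lattice being a locally free submodule which is the whole module off $T$. Niceness can be checked near each point of $T$. A nice family is \emph{isomonodromic} if $Q$ is smooth and $\nabla$ is extended to an absolute flat connection.

(ii) A finite filtration of $M$ yields an isomorphism $\CE(M)\iso\bigotimes\CE(\gr_iM)$.

(iii) A finite map $\pi:X'\to X$, with $T$ containing the branch points and the images of the singular points of $M'$, yields an isomorphism of factorization lines
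\[
\CE(\pi_*M')_{(x,\nu)}\iso\bigotimes_{\pi(x')=x}\CE(M')_{(x',\pi^*\nu)} .
\]

(iv) For compact $X$ there is an isomorphism $\eta:\CE(M)_{(X,\nu)}\iso\det R\Gamma_\dR(X,M)$, horizontal in $\nu$.

The constraints are functorial, and compatible with base change and with one another. The instances that we use are these. Constraint (ii) is transitive, and for a direct sum it does not depend on the order of the summands. Both (ii) and (iv) are holomorphic in nice families and horizontal in isomonodromic ones. Both (iii) and (iv) respect (ii), and they respect each other. Constraint (iii) is local on $X$. It reduces to functoriality when $\pi$ is an isomorphism, so $T$ may be enlarged at will. When $X'$ is disconnected, it is the product, by means of (ii), of the isomorphisms for the components.

All the constraints commute with transport along $z\nu$, so $\mu$ is an automorphism of $\CE$.

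\subsection{}\label{null}
By a \emph{null theory} we mean the same structure with $\det R\Gamma_\dR(X,M)$ in (iv) replaced by $\C$. A \emph{trivialization} of a null theory $\CF$ is a functorial and local collection of trivializations $e(M)$ of the $\CF(M)$ that respects (i)--(iv). For (iv) this means that $\eta(\bigotimes_xe(M)_{(x,\nu)})=1$.

If $\CE,\CE'$ are weak theories, then $M\mapsto\Hom(\CE(M),\CE'(M))$ is a null theory, and its trivializations are the isomorphisms $\CE\iso\CE'$. So the first half of the theorem in \ref{main} follows from

\begin{theoremp}
Every null theory admits a trivialization.
\end{theoremp}

This is proved in \ref{lines}--\ref{direct}. The automorphisms are computed in \ref{auts}.

\subsection{}\label{standard}
Say that $M$ is \emph{standard} at a point $b$ if it has a regular singularity there and equals its localization $M(*b)$. Taking horizontal sections is an exact equivalence between standard germs at $b$ and local systems on a small circle around $b$ (see \cite{D1} II). We regard the latter as vector spaces with an automorphism.

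The same holds in families. Let $A(q)\in\GL_n(\C)$ be holomorphic in $q\in Q$. Locally on $Q$ write $A=\exp(-2\pi iR)$, with $R$ holomorphic and with eigenvalues of negative real part. The standard germs with monodromy $A$ form the family $M=\CO[t^{-1}]^n$, $\nabla=d+R\,dt/t$. Since $R-j$ is invertible for all integers $j\ge0$, the lattice $L=\CO^n$ generates $M$, and $\nabla:M/L\to(\omega\otimes M)/t^{-1}L\,dt$ is bijective. So the family is nice. An isomorphism between two families of local systems has moderate growth in these frames, and therefore extends to the standard families. In particular, an isomonodromic standard family is locally constant.

\section{The affine line}

\emph{From here to the end of \ref{direct}, $\CF$ is a null theory.}

\subsection{}\label{lines}
By a \emph{module on the line} we mean a holonomic $\CD$-module $M$ on $\C$ that is smooth off a finite set $T$. We always extend it to $\PP^1$ so that it is standard at $\infty$. Write $M_x$ for the local system of horizontal sections on a small circle around $x$, and $M_\infty$ for that on a large circle. All circles are oriented counterclockwise.

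For a local system $V$ on a large circle, let $S_V$ be the corresponding standard germ at $\infty$, and set
\[
\CG(V):=\CF(S_V)_{(\infty,dt)}^{\otimes-1}.
\]
By (ii), $\CG$ is multiplicative in exact sequences. For a module on the line, (iv) with $\nu=dt$ reads
\begin{equation}\label{etaM}
\eta_M:\ \bigotimes_{x\in T}\CF(M)_{(x,dt)}\iso\CG(M_\infty).
\end{equation}
Taking $M=\CO^n$ and $T=\emptyset$, we get a base vector $1\in\CG(V)$ for trivial $V$.

\begin{lemma}
The line $\CG(V)$ has degree $0$, and $\Aut(V)$ acts trivially on it.
\end{lemma}

\begin{proof}
An automorphism of $V$ commutes with the monodromy, so the two preserve a common full flag. Hence we may assume that $V$ has rank one, with monodromy $m\in\C^\times$. By (i) and \ref{standard}, the degree is independent of $m$, and the scalar $z$ acts by a holomorphic function of $(z,m)$. This function is multiplicative in $z$, so it is $z^j$ with $j$ independent of $m$. For $m=1$, \eqref{etaM} identifies $\CG(V)$ equivariantly with $\C$.
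\end{proof}

Thus $\CG(V)$ depends canonically only on the isomorphism class of $V$, and no signs arise when such lines are permuted. Put $\CG_A:=\CG(\C^n,A)$. By \ref{standard}, these lines form a holomorphic line bundle on $\GL_n(\C)$, and the connection on $\CG(V)$ in an isomonodromic family is the constant one.

\subsection{}\label{beta}
Let $N$ be a germ of a holonomic module at a point $x$ of any curve, and let $\nu$ be invertible at $x$. There is a unique coordinate $t$ with $t(x)=0$ and $dt=\nu$. It identifies $N$ with the germ at $0$ of a unique module $N^\nu$ on the line with $T=\{0\}$. Then \eqref{etaM} for $N^\nu$ is an isomorphism
\begin{equation}\label{theta}
\theta:\ \CF(N)_{(x,\nu)}\iso\CG(N_x).
\end{equation}
The functor $N\mapsto N^\nu$ is exact. By \ref{standard}, it preserves nice families and isomonodromic families, also when $\nu$ varies. So $\theta$ is functorial, multiplicative, holomorphic in nice families of pairs $(N,\nu)$, and horizontal in isomonodromic ones. If $N$ is smooth, then $\theta(1)=1$.

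Combining \eqref{etaM} and \eqref{theta}, we attach to each module on the line an isomorphism
\[
\beta_M:\ \bigotimes_{x\in T}\CG(M_x)\iso\CG(M_\infty).
\]
It has the following properties.
\begin{itemize}
\item[(a)] It depends only on the isomorphism class of $M$, and is multiplicative in exact sequences.
\item[(b)] It is holomorphic in nice families and constant in isomonodromic ones.
\item[(c)] It is the identity if $T$ is a single point.
\item[(d)] It does not change if a smooth point $x$ is added to $T$, the new factor being trivialized by $1$, nor if $M$ is then replaced by $M(*x)$.
\end{itemize}
Indeed, (a), (b) and the first half of (d) come from the properties of $\eta$ and $\theta$. Property (c) is a tautology for $T=\{0\}$, and translations form an isomonodromic family. The second half of (d) follows from (a) and (c), since $M(*x)/M$ is supported at $x$.

\subsection{}\label{reglue}
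Let $P$ be a module on the line, $\gamma$ a circle in $\C\setminus T$, and $w$ an automorphism of the local system $P|_\gamma$. Cut $P$ along $\gamma$ and glue the two parts by $w$. The resulting module $P^w$ has the same germs as $P$ at $T$ and at $\infty$, so $\beta_{P^w}$ and $\beta_P$ have the same source and target.

\begin{lemma}
If $w^2=1$, then $\beta_{P^w}=\beta_P$.
\end{lemma}

\begin{proof}
Choose a short radial segment $[p,p']$ that crosses $\gamma$ and misses $T$. Let $V$ be the space of horizontal sections of $P$ along it, and $V^\pm$ the eigenspaces of $w$. The monodromy $A$ along $\gamma$ lies in the centralizer $H=\GL(V^+)\times\GL(V^-)$ of $w$.

For $B\in H$ define a module $P_B$ as follows. Slit the local system of $P$ along $[p,p']$, glue the two banks so that the monodromy along $\gamma$ becomes $B$, and take standard germs at $p$ and $p'$. Away from the slit nothing changes. As $w$ commutes with $B$, the module $P_B^w$ is defined. By \ref{standard}, both $P_B$ and $P_B^w$ form nice families locally on $H$. So
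\[
\varphi(B):=\beta_{P_B^w}/\beta_{P_B}
\]
is a holomorphic function on $H$. By \ref{beta}(d), $\varphi(A)=\beta_{P^w}/\beta_P$. We show that $\varphi\equiv1$.

Fix $B$ and let $s$ run over a thin strip around the real axis. Keep $P_B$ outside $\gamma$. Inside $\gamma$, replace it by its pull-back under multiplication by $e^{2\pi is}$, the origin being put at the center of $\gamma$. Near $\gamma$ both parts are local systems on the product of an annulus and the strip. We glue them by the unique isomorphism that is the identity at $s=0$. This gives an isomonodromic family. Its fiber at $s=0$ is $P_B$, and its fiber at an integer $s=j$ is $P_B$ reglued by $B^{\pm j}$. Hence, by \ref{beta}(b), $\varphi(B)=1$ whenever $w$ is a power of $B$.

This is the case for $B=wB_0$, where $B_0\in H$ has odd order $j$, because then $B^j=w$. Roots of unity of odd order are dense in the unit circle, so the closure of the set of such $B$ contains the compact form $U(V^+)\times U(V^-)$ of $H$. A holomorphic function on the connected group $H$ is determined by its restriction to the compact form. So $\varphi\equiv1$.
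\end{proof}

\subsection{}\label{contract}
Let $M$ be a module on the line and $\Delta$ a disc whose boundary $\gamma$ misses $T$. Pick $b\in\Delta\setminus T$. Let $M^\inn$ be the module that equals $M$ on $\Delta$ and is smooth on $\C\setminus\Delta$. Let $M^\out$ be the module that equals $M$ off $\Delta$, is smooth on $\Delta\setminus\{b\}$, and is standard at $b$. Then $\CG(M^\inn_\infty)=\CG(M|_\gamma)=\CG(M^\out_b)$.

\begin{proposition}
One has $\beta_M=\beta_{M^\out}\circ(\beta_{M^\inn}\otimes\id)$.
\end{proposition}

\begin{proof}
Let $N$ be the module on the line that is smooth off $b$, standard at $b$, and satisfies $N|_\gamma=M|_\gamma$. Put $P=M\oplus N$, and let $w$ interchange the summands of $P|_\gamma$. Then $P^w\simeq M^\inn\oplus M^\out$. By \ref{reglue} and \ref{beta}(a),(d),
\[
\beta_M\otimes\beta_N=\beta_{M^\inn}\otimes\beta_{M^\out}.
\]
By \ref{beta}(c), $\beta_N$ is the identity of $\CG(M|_\gamma)$. Cancelling this line gives the assertion.
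\end{proof}

\subsection{}\label{extension}
Let $A_1,\dots,A_r\in\GL_n(\C)$, and let $x_1<\dots<x_r$ be real. Denote by $M(A_1,\dots,A_r)$ the module on the line that is standard at the $x_i$, smooth elsewhere, and has monodromy $A_i$ along the usual loop around $x_i$. The conventions are such that a circle around $x_i,\dots,x_j$ has monodromy $A_i\cdots A_j$. Its $\beta$ is a map
\[
\CG_{A_1}\otimes\dots\otimes\CG_{A_r}\iso\CG_{A_1\cdots A_r}.
\]
By \ref{beta}(b), this map is holomorphic in the $A_i$ and independent of the $x_i$.

The case $r=2$ defines a multiplication on the set $\widehat G_n$ of non-zero vectors of the line bundle $\CG$ over $\GL_n(\C)$. It is associative: by \ref{contract}, applied to a disc around $x_1,x_2$ or around $x_2,x_3$, both triple products equal the map for $r=3$. Left and right translations are bijective. So $\widehat G_n$ is a complex Lie group, a central extension of $\GL_n(\C)$ by $\C^\times$. By \ref{beta}(d), its unit is the base vector $1$.

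\begin{lemma}
This extension has a holomorphic splitting, unique up to a power of $\det$.
\end{lemma}

\begin{proof}
By Whitehead's lemmas (\cite{W} 7.8), $H^1(\mathfrak{sl}_n,\C)=H^2(\mathfrak{sl}_n,\C)=0$. Hence $H^2(\mathfrak{gl}_n,\C)=0$, and the extension of Lie algebras splits. A splitting integrates to a holomorphic homomorphism to $\widehat G_n$ from the universal cover $\{(A,\lambda):\det A=e^\lambda\}$ of $\GL_n(\C)$. It sends the generator $(1,2\pi i)$ of the kernel of the covering into $\C^\times$. After multiplication by $e^{a\lambda}$ for a suitable $a\in\C$, it descends to $\GL_n(\C)$. Two splittings differ by a holomorphic character, that is, by a power of $\det$.
\end{proof}

\subsection{}\label{vectors}
\begin{proposition}
One can choose non-zero vectors $e(V)\in\CG(V)$ that depend only on the isomorphism class of $V$, are holomorphic in the monodromy, are multiplicative in exact sequences, equal $1$ for trivial $V$, and satisfy
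\begin{equation}\label{betae}
\beta_M\Big(\bigotimes_{x\in T}e(M_x)\Big)=e(M_\infty)
\end{equation}
for every module $M$ on the line.
\end{proposition}

\begin{proof}
Choose a splitting $e_n$ of each $\widehat G_n$. An element $g\in\GL_n(\C)$ gives isomorphisms $\CG_A\iso\CG_{gAg^{-1}}$, which form an automorphism of $\widehat G_n$ by \ref{beta}(a). It carries $e_n$ to $e_n\cdot\det^j$ for some $j$. For scalar $A$ it acts trivially on $\CG_A$ by \ref{lines}, so $j=0$. Thus $e_n$ defines vectors $e(V)$ for $V$ of rank $n$.

On diagonal matrices, the ratio of $e_n$ and $e_1\otimes\dots\otimes e_1$ is a holomorphic character by \ref{beta}(a). It is invariant under permutations, so it is a power of $\det$. We correct $e_n$ to make the ratio $1$. Next, on the group of block triangular matrices with blocks of sizes $a$ and $b$, the ratio of $e_{a+b}$ and $e_a\otimes e_b$ is a character which is trivial on diagonal matrices. That group is generated by diagonal matrices and commutators, so the character is trivial. Hence $e$ is multiplicative in exact sequences. It equals $1$ for trivial $V$, since $e_n$ is a homomorphism.

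It remains to check \eqref{betae}; the case $T=\emptyset$ is clear. Apply \ref{contract} to a small disc around each point of $T$. Here $\beta_{M^\inn}$ is the identity by \ref{beta}(c), so we may assume that $M$ is standard at all points of $T$. Any motion of these points is then covered by an isomonodromic family: one continues the local system and takes standard germs. So we may assume that $M=M(A_1,\dots,A_r)$. By \ref{contract} and induction, $\beta_M$ is the $r$-fold product in $\widehat G_n$, and \eqref{betae} holds because $e_n$ is a homomorphism.
\end{proof}

\section{The comparison isomorphism}

\subsection{}\label{define}
Fix vectors $e(V)$ as in \ref{vectors}. For any triple $(X,T,M)$ we define $e(M)$ on basic pairs. For a pair of the first kind, put
\[
e(M)_{(x,\nu)}:=\theta^{-1}(e(M_x)).
\]
This is $1$ if $M$ is smooth at $x$. For a pair of the second kind, write $\nu=df$ with $f(x)=0$, so that $f$ is a germ of a double cover of $(\C,0)$. Let $e(M)_{(x,\nu)}$ be the image of $e(f_*M)_{(0,dt)}$ under (iii).

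These vectors are functorial in the germ of $(M,\nu)$ and multiplicative in $M$. They are holomorphic in nice families and horizontal in isomonodromic ones, which includes the case of fixed $M$ and varying $(x,\nu)$. For the first kind this follows from \ref{beta} and \ref{vectors}. For the second kind it follows from functoriality, since every family of such germs is locally isomorphic to the constant family $(\CO^n,d(t^2))$.

By \ref{basic}, we get trivializations $e(M)$ of the factorization lines $\CF(M)$, and they respect (i). By the uniqueness in \ref{basic}, they are functorial, local, unchanged when $T$ is enlarged, and they respect (ii). To prove Theorem$'$ it remains to treat (iii) and (iv).

\subsection{}\label{genuszero}
For compact $X$ set
\[
\xi(M):=\eta\Big(\bigotimes_{x\in X}e(M)_{(x,\nu)}\Big)\in\C^\times .
\]
This number does not depend on $\nu$. Indeed, it is locally constant in families, and two forms are joined by the family $(1-\lambda)\nu_0+\lambda\nu_1$ with finitely many values of $\lambda\in\C$ omitted. It is multiplicative in exact sequences. Put $c:=\xi(\CO_{\PP^1})$.

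\begin{lemma}
For every $M$ on $\PP^1$ one has $\xi(M)=c^{\rk M}$.
\end{lemma}

\begin{proof}
Suppose first that $M$ is standard at $\infty$, and take $\nu=dt$. By \eqref{betae}, $\xi(M)$ is the pairing of $e(M_\infty)\in\CG(M_\infty)$ with $e(M)_{(\infty,dt)}$. So it depends only on the germ of $M$ at $\infty$.

For arbitrary $M$ of rank $n$, choose the coordinate so that $\infty$ is a smooth point. By the above, $\xi(M(*\infty))=\xi(\CO^n(*\infty))$. The quotients $M(*\infty)/M$ and $\CO^n(*\infty)/\CO^n$ are isomorphic. Hence $\xi(M)=\xi(\CO^n)=c^n$.
\end{proof}

\subsection{}\label{direct}
Let $\pi:(X',x')\to(X,x)$ be a germ of a map of degree $n$, and $N$ a germ of a holonomic module at $x'$. Constraint (iii) carries $e(\pi_*N)_{(x,\nu)}$ to a multiple
\[
\psi(N,\pi)\cdot e(N)_{(x',\pi^*\nu)} .
\]
For $n=1$ one has $\psi=1$ by functoriality. For a finite map, the corresponding ratio at $x$ is the product of the numbers $\psi$ over the fiber of $x$; in particular it is $1$ off the branch points.

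The number $\psi(N,\pi)$ does not depend on $\nu$. Being the ratio of two trivializations of a factorization line, it depends only on the order of $\nu$. In the family $(t-y)\nu$ the extra factor at $y\ne x$ is $1$, so the order is irrelevant too. If $n=2$ and $N$ is smooth, we can therefore take $\nu$ invertible, and then $\psi(N,\pi)=1$ by the definition in \ref{define}.

For a finite map $\pi:X'\to X$ of compact curves, the compatibility of (iii) and (iv) gives
\begin{equation}\label{global}
\xi(\pi_*M')=\xi(M')\prod_{x'\in X'}\psi(M',\pi\text{ at }x').
\end{equation}

\begin{proposition}
One has $\psi\equiv1$ and $\xi\equiv1$.
\end{proposition}

\begin{proof}
Consider $\pi_n:\PP^1\to\PP^1$, $\pi_n(t)=t+t^{-n}$, which has degree $n+1$. It has ramification index $n$ at $0$, is unramified at $\infty$, and has index $2$ at its remaining critical points, the roots of $t^{n+1}=n$.

Any germ $\pi$ of degree $n$ is isomorphic to the germ of $\pi_n$ at $0$. Using such an isomorphism, extend $N$ to a module $M'$ on the line with $T=\{0\}$. In \eqref{global} for $\pi_n$ and $M'$, all factors at points $x'\ne0$ are $1$. By \ref{genuszero} we get $c^{(n+1)\rk N}=c^{\rk N}\psi(N,\pi)$, that is,
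\[
\psi(N,\pi)=c^{\,n\rk N}.
\]
Taking $n=1$ and $N=\CO$ gives $c=1$. Hence $\psi\equiv1$, and $\xi\equiv1$ on $\PP^1$. Every compact curve has a finite map to $\PP^1$, so $\xi\equiv1$ on all of them by \eqref{global}.
\end{proof}

Thus $e$ respects (iii) and (iv), and Theorem$'$ is proved.

\subsection{}\label{auts}
The following proposition completes the proof of the theorem in \ref{main}.

\begin{proposition}
For a weak theory $\CE$, the map $\Z\to\Aut(\CE)$, $j\mapsto\mu^j$, is bijective.
\end{proposition}

\begin{proof}
(a) An automorphism $a$ multiplies each line $\CE(M)_{(x,\nu)}$ by a number $a(M)_{(x,\nu)}$. These numbers form a trivialization of the null theory all of whose lines are $\C$. Put $\chi(V):=a(S_V)_{(\infty,dt)}^{-1}$. Constraint (iv) for $N^\nu$ gives
\begin{equation}\label{achi}
a(N)_{(x,\nu)}=\chi(N_x)\qquad\text{for $\nu$ invertible at $x$.}
\end{equation}
Constraint (iv) for the rank one module $M(m,m')$ then gives $\chi(mm')=\chi(m)\chi(m')$. By (i), $\chi(m)$ is holomorphic in $m\in\C^\times$, so $\chi(m)=m^{\kappa(a)}$ for an integer $\kappa(a)$.

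The homomorphism $\kappa:\Aut(\CE)\to\Z$ is injective. Indeed, if $\kappa(a)=0$, then $\chi(V)=1$ for all $V$ by (ii). So $a=1$ on basic pairs of the first kind by \eqref{achi}, on those of the second kind by (iii), and everywhere by \ref{basic}.

(b) It remains to show that $\kappa(\mu)=\pm1$. Let $N=N_m$ be the standard germ at $0$ of rank one with monodromy $m$. As in \ref{lines}, a scalar $z\in\Aut(N)$ acts on $\CE(N)_{(0,dt)}$ as $z^j$, with $j$ independent of $m$. For $m=1$ there is an exact sequence $0\to\CO\to N\to\delta\to0$, where $\delta$ is the delta module at $0$. By (ii) and (iv), our line is then equivariantly isomorphic to $\det R\Gamma_\dR(\PP^1,\delta)$. This complex has one-dimensional total cohomology, so $j=\pm1$.

Let $r_s(t)=e^{2\pi is}t$, $s\in\C$. The family $r_s^*N$ is isomonodromic and standard. So there is a unique flat isomorphism $\phi_s:r_s^*N\iso N$ with $\phi_0=\id$. The automorphism $\phi_1$ is the scalar $m^{\pm1}$, with a sign independent of $m$. Functoriality for $r_s$ and $\phi_s$ gives isomorphisms
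\[
\CE(N)_{(0,dt)}\iso\CE(r_s^*N)_{(0,r_s^*dt)}\iso\CE(N)_{(0,e^{2\pi is}dt)},
\]
which are horizontal in $s$ by (i). The composite is the identity at $s=0$, so at $s=1$ it is $\mu$. At $s=1$ it is also the action of $\phi_1$. Hence $\mu(N)_{(0,dt)}=m^{\pm1}$, and $\kappa(\mu)=\pm1$ by \eqref{achi}.
\end{proof}

\bigskip
\noindent\textbf{Notation.} $\beta_M$ \ref{beta}; $e(\nu_s)$ \ref{fact}; $e(V)$ \ref{vectors}; $e(M)$ \ref{define}; $\eta$ \ref{axioms}; $\eta_M$, $\CG(V)$, $\CG_A$, $M_x$, $M_\infty$, $S_V$ \ref{lines}; $\widehat G_n$, $M(A_1,\dots,A_r)$ \ref{extension}; $M^\inn$, $M^\out$ \ref{contract}; $\mu$ \ref{fact}; $N^\nu$, $\theta$ \ref{beta}; $P^w$ \ref{reglue}; $\xi$ \ref{genuszero}; $\psi$ \ref{direct}.

\end{document}
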